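\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}

\title[Classical relations for a gauge theory]{The ideal of classical relations for a four-dimensional gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical relations of a vertex algebra $V$ form the kernel of the map from the arc algebra of Zhu's $C_2$-algebra onto $\gr V$. Annamalai, Hur, Hussel, Kang, Lawrie and Song conjectured that this differential ideal is finitely generated whenever $V$ comes from a four-dimensional $\mathcal N=2$ superconformal field theory. We disprove this conjecture. We show that relations of arbitrarily high order are needed for $\mathcal N=4$ Yang--Mills theory with group $\mathrm{SU}(N)$ and gauged flavor subgroup $\Z/m$, whenever $N\ge m\ge256$. We show the same for eight free vector multiplets gauged by a group of order $16$. Both results follow from a criterion for a differential superalgebra generated by monomials to have no finite presentation.
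\end{abstract}

\maketitle

\section{Introduction}

Haisheng Li attached to every vertex algebra $V$ a commutative differential algebra $\gr V$ in \cite{Li}. It is the quotient of the arc algebra of Zhu's $C_2$-algebra by a differential ideal $K(V)$, and $V$ is called classically free if $K(V)=0$. Examples with $K(V)\ne0$ appear in \cite{FF} and \cite{AL}. Since Hilbert's basis theorem fails for differential ideals \cite{Ritt}, there is no formal reason for $K(V)$ to be finitely generated. Andrews, van Ekeren and Heluani proved that it is so for the Ising model \cite{AEH}.

Every four-dimensional $\mathcal N=2$ superconformal field theory has an associated vertex algebra \cite{Beem}, and these algebras were expected to be classically free. Annamalai, Hur, Hussel, Kang, Lawrie and Song recently found one which is not \cite{Ann}. In their example, adding three relations of order one reproduces the index up to $q^{51}$. They ask whether relations of higher order are ever necessary. They also conjecture, in \cite[Section 2]{Ann}, that \emph{the ideal of relations is finitely generated as a differential ideal for every vertex algebra coming from such a theory}.

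We show that this conjecture is false, and that a single theory can require relations of arbitrarily high order. In Section 2, we reduce the problem to a commutative subalgebra of $V$. In Section 3, we describe the dual of a differential superalgebra generated by monomials. In Section 4, we prove that such an algebra has no finite presentation if its set of exponents has an unsaturated face (Theorem 1). In Section 5, we obtain a first counterexample from free vector multiplets (Theorem 2). In Section 6, we compute the commutative subalgebra for $\mathcal N=4$ Yang--Mills theory (Theorem 3), and we deduce our main result, Theorem 4, which gives infinitely many interacting Lagrangian counterexamples.

\section{General properties of classical relations}

We work over $\C$, and $\N$ contains $0$. All algebras and vertex algebras are $\Z/2$-graded, and commutative means supercommutative. We write $\mathbf 1$ for the vacuum, $\partial$ for the translation operator and $a_{(n)}b$ for the $n$-th product.

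\begin{definition}
Let $F^pV$ be the span of the vectors
$$a^1_{(-n_1-1)}\cdots a^j_{(-n_j-1)}\mathbf 1,\qquad a^i\in V,\quad n_i\ge0,\quad n_1+\cdots+n_j\ge p.$$
We put $\gr V=\bigoplus_pF^pV/F^{p+1}V$ and $R_V=V/F^1V$.
\end{definition}

The $(-1)$-st product and $\partial$ make $\gr V$ a commutative differential algebra, generated by its subalgebra $R_V$. This is proved in \cite{Li}; see \cite{HaoLi} for superalgebras.

\begin{definition}
For a commutative algebra $R$, let $JR$ be the universal commutative differential algebra generated by $R$. Let $J_kR$ be its subalgebra generated by the $\partial^ja$ with $a\in R$ and $j\le k$. The ideal of classical relations of $V$ is
$$K(V)=\ker(JR_V\longrightarrow\gr V).$$
We say that the relations of $V$ have \emph{bounded order} if, for some $k$, the set $K(V)\cap J_kR_V$ generates $K(V)$ as a differential ideal.
\end{definition}

\begin{remark}
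If $K(V)$ is finitely generated, the relations have bounded order. In \cite{Ann} the conjecture is stated for the inverse image of $K(V)$ in the free differential algebra on a set of strong generators. Finite generation of that ideal implies finite generation of $K(V)$. It is therefore enough to find a theory whose relations have unbounded order.
\end{remark}

\begin{definition}
A \emph{non-negative grading} of $V$ is a decomposition $V=\bigoplus_{s\in\N}V_s$, compatible with parity, such that
$$\mathbf 1\in V_0,\qquad\partial V_s\subset V_{s+1},\qquad(V_s)_{(n)}V_{s'}\subset V_{s+s'-n-1}.$$
We denote by $W(V)$ the vertex subalgebra generated by $V_0$.
\end{definition}

The gradings that we use are not the conformal weight. For $a,b\in V_0$ and $n\ge0$ we have $a_{(n)}b=0$. Hence $V_0$ is a commutative algebra and $W(V)$ is a commutative differential algebra.

\begin{proposition}
Let $V$ have a non-negative grading such that $V_0$ is generated by finitely many even or odd elements $v_1,\dots,v_n$. Let $P$ be the free commutative differential algebra on $x_1,\dots,x_n$, with the same parities. If the relations of $V$ have bounded order, then the kernel of the map $P\to W(V)$, $x_i\mapsto v_i$, is a finitely generated differential ideal.
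\end{proposition}

\begin{proof}
In Definition 1 we may take the $a^i$ homogeneous. The vector written there then has degree $\sum\deg a^i+\sum n_i$. Thus $F^pV$ is a graded subspace, and
$$F^pV\cap V_s=0\quad(s<p),\qquad F^pV\cap V_p=W(V)\cap V_p.$$
Define the \emph{excess} of a class of degree $s$ in $F^pV/F^{p+1}V$ to be $s-p$. Define the excess of $\partial^ja\in JR_V$ to be $\deg a$. The excess is an $\N$-grading of the algebras $\gr V$ and $JR_V$. It is preserved by $\partial$ and by the map $JR_V\to\gr V$.

The part of excess $0$ in $\gr V$ is $W(V)$. The part of degree $0$ in $R_V$ is $V_0$, and it is a retract of $R_V$. So the part of excess $0$ in $JR_V$ is $JV_0$. The projection $JR_V\to JV_0$ is a homomorphism of differential algebras. It maps $J_kR_V$ onto $J_kV_0$, and $K(V)$ onto $K_0=\ker(JV_0\to W(V))$.

It follows that, for some $k$, the differential ideal $K_0$ is generated by $K_0\cap J_kV_0$. The algebra $J_kV_0$ is Noetherian, so finitely many elements suffice. Finally, $JV_0$ is the quotient of $P$ by the differential ideal generated by a finite set of defining relations of $V_0$.
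\end{proof}

\section{The dual of a differential algebra generated by monomials}

We describe linear forms by polynomials in several points, following Feigin and Stoyanovsky \cite{FS}. For even variables, this method was applied to arc spaces of toric varieties by Dumanski, Feigin, Makedonskyi and Makhlin \cite{DFMM}.

\begin{notation}
Let $A$ be the free commutative differential algebra on $y_1,\dots,y_r$, each of which is even or odd. A vector $\beta\in\N^r$ is \emph{admissible} if $\beta\ne0$ and its coordinates at the odd variables are at most $1$. We write $y^\beta$ for the corresponding monomial, with factors in increasing order.

We fix a finite set $\B$ of admissible vectors. Let $P$ be the free commutative differential algebra on generators $x_\beta$, $\beta\in\B$, where $x_\beta$ has the parity of $y^\beta$. We denote by $I(\B)$ the kernel of the map $P\to A$, $x_\beta\mapsto y^\beta$.

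These spaces are graded by the multidegree $\lambda\in\N^r$, which is preserved by $\partial$, and by the number of derivatives. We write $|\lambda|$ for the sum of the coordinates of $\lambda$. For an element $v$ of a differential algebra we put $v(z)=\sum_nz^n\partial^nv/n!$. The map $v\mapsto v(z)$ is multiplicative.
\end{notation}

\begin{definition}
A \emph{configuration} is a finite sequence
$$D=((\beta_1,z_1),\dots,(\beta_n,z_n)),\qquad\beta_i\in\B,\quad z_i\in\C.$$
Its multidegree is $\sum\beta_i$, and its \emph{moments} are the vectors
$$\mu_k(D)=\sum_iz_i^k\beta_i\in\C^r\qquad(k\ge1).$$
A function on the configurations of multidegree $\lambda$ is a \emph{moment function} if it is given by one polynomial in the coordinates of the moments.
\end{definition}

Only finitely many sequences $(\beta_1,\dots,\beta_n)$ have a given multidegree. All our functions of $D$ are polynomial in the $z_i$ for each such sequence, and we also regard the $z_i$ as formal variables. We put
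$$x(D)=x_{\beta_1}(z_1)\cdots x_{\beta_n}(z_n),\qquad y(D)=y^{\beta_1}(z_1)\cdots y^{\beta_n}(z_n).$$
Reordering the factors gives a sign $\epsilon(D)$, independent of the $z_i$, with
$$y(D)=\epsilon(D)\prod_{a=1}^r\prod_{i=1}^ny_a(z_i)^{\beta_{i,a}}.$$
Let $(\beta|\beta')$ be the number of odd variables common to $y^\beta$ and $y^{\beta'}$. We define
$$\Delta(D)=\epsilon(D)\prod_{i<j}(z_i-z_j)^{(\beta_i|\beta_j)}.$$

\begin{proposition}
Let $\xi$ run over the linear forms on $A_\lambda$ which vanish when the number of derivatives is large. Then the functions $D\mapsto\xi(y(D))$ are exactly the products of $\Delta$ by a moment function.
\end{proposition}

\begin{proof}
Since $A$ is free, the map
$$\xi\longmapsto\xi\Big(\prod_{a=1}^r\prod_{j=1}^{\lambda_a}y_a(t_{a,j})\Big)$$
identifies these linear forms with the polynomials which are symmetric in each block $(t_{a,j})_j$ with $y_a$ even, and alternating in each block with $y_a$ odd. Such a polynomial is the product of $\prod_{y_a\text{ odd}}\prod_{j<j'}(t_{a,j}-t_{a,j'})$ by an arbitrary polynomial in the power sums of the blocks.

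We substitute for the block $a$ the list of the $z_i$, each repeated $\beta_{i,a}$ times. The first factor becomes $\epsilon(D)\Delta(D)$, and the power sums become the coordinates of the moments.
\end{proof}

\begin{definition}
Let $\Phi$ be a function on all configurations which does not depend on the order of the pairs $(\beta_i,z_i)$. We write $DD'$ for concatenation. We say that $\Phi$ is \emph{$d$-local} if, for every fixed configuration $D'$, the function $D\mapsto\Phi(DD')$ is a moment function in each multidegree $\lambda$ with $|\lambda|\le d$.
\end{definition}

\begin{proposition}
Suppose that $I(\B)$ is a finitely generated differential ideal. Then there exists $d$ such that every $d$-local function is a moment function in every multidegree.
\end{proposition}

\begin{proof}
The spaces $I(\B)_\lambda$ are stable under $\partial$. So we can choose $d$ such that those with $|\lambda|\le d$ generate $I(\B)$ as an ordinary ideal. Let $\Phi$ be $d$-local.

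By Proposition 2 applied to the moment function $1$, the function $\Delta(D)$ changes sign under permutations exactly as $x(D)$ does. Since $P$ is free, there is a unique linear form $L$ on $P$ such that
$$L(x(D))=\Delta(D)\Phi(D)\quad\text{for all }D.$$
Fix $D'=((\beta'_j,z'_j))_j$, and let $D$ have multidegree $\lambda$ with $|\lambda|\le d$. We have
$$\Delta(DD')=\pm\Delta(D)\Delta(D')\prod_{i,j}(z_i-z'_j)^{(\beta_i|\beta'_j)},$$
where the sign depends only on the two multidegrees. The last factor is a product of expressions $\prod_i(z_i-z'_j)^{\beta_{i,a}}$, which are moment functions of $D$ by Newton's identities. Therefore $L(x(D)x(D'))$ is the product of $\Delta(D)$ by a moment function.

By Proposition 2, the linear form $v\mapsto L(v\,x(D'))$ on $P_\lambda$ factors through $A_\lambda$. It thus vanishes on $I(\B)_\lambda$. This holds for all values of the $z'_j$, and taking coefficients gives $L(I(\B)_\lambda P)=0$. Hence $L$ vanishes on $I(\B)$.

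Now let $\lambda$ be arbitrary. The restriction of $L$ to $P_\lambda$ vanishes on $I(\B)_\lambda$, and also when the number of derivatives is large. So it is induced by a linear form $\xi$ as in Proposition 2. Thus $\Delta\Phi=\Delta\varphi$ for a moment function $\varphi$. For each sequence $(\beta_i)$ the polynomial $\Delta$ is non-zero, so $\Phi=\varphi$.
\end{proof}

\section{Saturated and unsaturated faces}

\begin{definition}
A \emph{face} of $\B$ is a set $\F=\{\beta\in\B:\ell(\beta)=0\}$, where $\ell:\Z^r\to\Z$ is linear and non-negative on $\B$. It is \emph{unsaturated} if the group $\Z\B/\Z\F$ has a non-zero element of finite order.
\end{definition}

A face of a face is a face: if $\ell'$ defines the smaller one inside $\F$, then $\ell'+n\ell$ defines it inside $\B$ for $n$ large.

\begin{theorem}
If $\B$ has an unsaturated face, then $I(\B)$ is not finitely generated as a differential ideal.
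\end{theorem}

We fix such a face $\F$ and a form $\ell$ defining it, and we put $G=\Z\B/\Z\F$. The form $\ell$ factors through $G$. An index $i$ of a configuration is called \emph{marked} if $\ell(\beta_i)>0$. For a set $S$ of marked indices, let $S^c$ be the set of the other marked indices, and put
$$[S]=\sum_{i\in S}\beta_i\in G,\qquad g_S(t)=\prod_{i\in S}(t-z_i)^{\ell(\beta_i)},$$
$$\rho(S)=\Res(g_S,g_{S^c})=\prod_{i\in S,\ j\in S^c}(z_i-z_j)^{\ell(\beta_i)\ell(\beta_j)}.$$
The following lemma provides the local functions that we need.

\begin{lemma}
For each $\lambda$ there exists $q(\lambda)$ with the following property. Let $q\ge q(\lambda)$, let $\gamma\in G$, and let $h$ be a polynomial in the coefficients of two monic polynomials of degrees $\ell(\gamma)$ and $\ell(\lambda)-\ell(\gamma)$. Then
\begin{equation}\label{sum}
D\longmapsto\sum_{[S]=\gamma}\rho(S)^q\,h(g_S,g_{S^c})
\end{equation}
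is a moment function in multidegree $\lambda$.
\end{lemma}

\begin{proof}
Only finitely many $\gamma$ occur as $[S]$ in multidegree $\lambda$, so we may fix one of them. Put $e=\ell(\gamma)$ and $f_a(t)=\prod_i(t-z_i)^{\beta_{i,a}}$. The coefficients of $f=(f_1,\dots,f_r)$ are moment functions.

Consider the affine space of tuples $(f,g,g')$ of monic polynomials of degrees $\lambda_1,\dots,\lambda_r$, $e$ and $\ell(\lambda)-e$. Each sequence $(\beta_i)$ of multidegree $\lambda$, together with a set $S$ such that $\ell([S])=e$, gives a map
$$(z_1,\dots,z_n)\longmapsto(f,g_S,g_{S^c})$$
to this space. The map is finite, since each $z_i$ is a root of some $f_a$. Its image is therefore Zariski closed. Let $Z$ be the union of the images with $[S]=\gamma$, and $Z'$ the union of the others.

Take a point of one of these images with $\Res(g,g')\ne0$. The marked indices $i$ with $g(z_i)=0$ are then exactly the elements of $S$. Summing over the distinct roots of $g$, we find
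$$\sum_{g(w)=0}(\operatorname{ord}_wf_1,\dots,\operatorname{ord}_wf_r)=\sum_{g(z_i)=0}\beta_i\equiv[S]\pmod{\Z\F}.$$
So the point determines $[S]$. This shows that $\Res$ vanishes on $Z\cap Z'$. By the Nullstellensatz, some power $\Res^{q_0}$ lies in the sum of the ideals of $Z$ and $Z'$. Hence there is a polynomial $H$ equal to $\Res^{q_0}$ on $Z$ and to $0$ on $Z'$.

For $q>q_0$ put $\Psi=H\cdot\Res^{q-q_0}\cdot h$. Then \eqref{sum} equals
\begin{equation}\label{sum2}
\sum_{\ell([S])=e}\Psi(f,g_S,g_{S^c}).
\end{equation}
Let $t_1,\dots,t_{\ell(\lambda)}$ be new variables. The expression
$$\sum_{|T|=e}\Psi\Big(f,\ \prod_{j\in T}(t-t_j),\ \prod_{j\notin T}(t-t_j)\Big)$$
is symmetric in them. It is thus a polynomial in their power sums and the coefficients of $f$.

We substitute for the $t_j$ the list of the $z_i$, each repeated $\ell(\beta_i)$ times. The power sums become the moment functions $\ell(\mu_k(D))$. A set $T$ which separates two copies of the same index $i$ contributes $0$, because $\Res$ divides $\Psi$. The other sets $T$ correspond bijectively to the sets $S$ in \eqref{sum2}. So \eqref{sum2} is a moment function. Since $q_0$ does not depend on $h$, the lemma follows.
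\end{proof}

\begin{proof}[Proof of Theorem 1]
By Proposition 3, it suffices to construct for each $d$ a $d$-local function which, in some multidegree, is not a moment function.

Write a non-zero torsion element of $G$ as the class of $\sigma-\tau$, where $\sigma$ and $\tau$ are sums of elements of $\B\setminus\F$. We fix these two lists of summands. We have $\ell(\sigma)=\ell(\tau)$. This number $e$ is positive, since otherwise both lists would be empty. There are also rational numbers $\kappa_\beta$ with
$$\sigma-\tau=\sum_{\beta\in\F}\kappa_\beta\,\beta.$$
Choose $q\ge1$ such that $q\ge q(\lambda)$ whenever $|\lambda|\le d$. Denoting by $\bar\sigma$ the class of $\sigma$ in $G$, we define
$$\Phi(D)=\sum_{[S]=\bar\sigma}\rho(S)^q\sum_{i\in S}\ell(\beta_i)z_i.$$

We first check that $\Phi$ is $d$-local. A set of marked indices of $DD'$ is a union $S\cup S'$, with $S$ in $D$ and $S'$ in $D'$. Taking complements in $D$ and in $D'$ respectively, we have
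$$\rho(S\cup S')=\rho(S)\,\rho(S')\,\Res(g_S,g_{S'^c})\,\Res(g_{S'},g_{S^c}).$$
Moreover $\sum_{i\in S}\ell(\beta_i)z_i$ is the sum of the roots of $g_S$. So, for fixed $D'$ and $S'$, the sum over $S$ has the form \eqref{sum} with $\gamma=\bar\sigma-[S']$, and the lemma applies.

Now put $M=qe^2+1$ and $\lambda=\sigma+\tau+M\sum_{\beta\in\F}\beta$. Since $\ell(\lambda)=2e$, the function $\Phi$ is homogeneous of degree $M$ in the $z_i$ on the configurations of multidegree $\lambda$. If it were a moment function there, it would depend only on $\mu_1,\dots,\mu_M$.

By Newton's identities, for each $\beta\in\F$ there are complex numbers $w_{\beta,1},\dots,w_{\beta,M}$ such that
$$\sum_jw_{\beta,j}^k=\kappa_\beta\qquad(1\le k\le M).$$
We consider two configurations of multidegree $\lambda$.
\begin{itemize}
\item In $D_1$, the summands of $\sigma$ are placed at $1$, those of $\tau$ at $0$, and $M$ copies of each $\beta\in\F$ at $0$.
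\item In $D_2$, the summands of $\sigma$ are placed at $0$, those of $\tau$ at $1$, and $M$ copies of each $\beta\in\F$ at the points $w_{\beta,j}$.
\end{itemize}
For $1\le k\le M$ we have
$$\mu_k(D_1)=\sigma=\tau+\sum_{\beta\in\F}\kappa_\beta\beta=\mu_k(D_2).$$
In either configuration, a set $S$ with $\rho(S)\ne0$ and $\ell([S])=e$ consists of all the summands of $\sigma$ or of all those of $\tau$. Only the first choice satisfies $[S]=\bar\sigma$. Hence $\Phi(D_1)=e$ and $\Phi(D_2)=0$. So $\Phi$ is not a moment function in multidegree $\lambda$.
\end{proof}

Together with Proposition 1, this gives the criterion used in the next two sections.

\begin{corollary}
Let $V$ have a non-negative grading. Suppose that $W(V)$ embeds in $A$ as a differential algebra, and that $V_0$ is mapped onto the algebra generated by the $y^\beta$, $\beta\in\B$. If $\B$ has an unsaturated face, then the relations of $V$ have unbounded order.
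\end{corollary}

\section{Free vector multiplets}

We use two standard rules of the correspondence with four-dimensional theories. The vertex algebra of a Lagrangian theory is obtained from free fields by the construction of \cite{Beem}. Gauging a finite symmetry group which commutes with the $\mathcal N=2$ supersymmetry replaces the local operators, and hence the vertex algebra, by the invariant ones; see \cite{AM} for such theories. These rules serve only to identify the theories. Our theorems concern vertex algebras that are defined explicitly below.

\begin{notation}
We put
$$T_1=\{1,2,4\},\quad T_2=\{2,3,5\},\quad T_3=\{3,4,6\},\quad T_4=\{4,5,7\},$$
and $\nu(T)=\sum_{i\in T}\nu_i$. Let $\mathcal C\subset\Z^7$ be the set of non-zero vectors $\nu\in\{0,1\}^7$ such that all the $\nu(T_j)$ are even. We denote the standard basis vectors by $\varepsilon_i$.
\end{notation}

The following property of the Fano plane is well known in the theory of binary matroids \cite{LS}.

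\begin{lemma}
We have $4\varepsilon_1\in\Z\mathcal C$ and $2\varepsilon_1\notin\Z\mathcal C$.
\end{lemma}

\begin{proof}
The $T_j$ are lines of the Fano plane whose lines are the translates of $\{1,2,4\}$ modulo $7$. They are independent modulo $2$, so $\mathcal C$ has seven elements. These are the complements of the seven lines. Each has coordinate sum $4$, whence $2\varepsilon_1\notin\Z\mathcal C$.

Four of these complements contain the point $1$ and three do not. Every other point lies in exactly two complements of each kind. The sum of the first four minus the sum of the other three is therefore $4\varepsilon_1$.
\end{proof}

The vertex algebra $U$ of eight free vector multiplets is the symplectic fermion algebra. It is freely generated by odd fields $\eta_i,\tilde\eta_i$ $(1\le i\le8)$ of conformal weight $1$, whose only singular products are given by
$$\eta_i(z)\tilde\eta_i(w)\sim(z-w)^{-2}.$$
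For a set $T$ of indices, let $s_T$ change the signs of $\eta_i$ and $\tilde\eta_i$ for $i\in T$. Let $\Gamma\simeq(\Z/2)^4$ be generated by $s_{T_1\cup\{8\}}$, $s_{T_2}$, $s_{T_3}$ and $s_{T_4}$. These sign changes are charge conjugations. Thus $U^\Gamma$ is the vertex algebra of the $\mathcal N=2$ theory without matter whose gauge group is $\mathrm U(1)^8\rtimes\Gamma\subset\mathrm O(2)^8$.

\begin{theorem}
The relations of $V=U^\Gamma$ have unbounded order. In particular, $K(V)$ is not finitely generated as a differential ideal.
\end{theorem}

\begin{proof}
The degrees $\deg\eta_i=0$ and $\deg\tilde\eta_i=2$ define a non-negative grading of $U$, which is preserved by $\Gamma$. The algebra $W(U)$ is the free commutative differential algebra on the odd variables $\eta_i$. The algebra $V_0$ is spanned by $\mathbf 1$ and the $\eta^\beta$, $\beta\in\B$, where $\B$ is the set of non-zero vectors of $\{0,1\}^8$ with even sum on each of $T_1\cup\{8\}$, $T_2$, $T_3$ and $T_4$.

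The face of $\B$ defined by the eighth coordinate is $\mathcal C$. Choose $\nu\in\mathcal C$ with $\nu_1=1$. The indices $1$ and $8$ both lie in the first of the four sets and in no other. So $\varepsilon_1+\varepsilon_8$ and $\nu-\varepsilon_1+\varepsilon_8$ belong to $\B$, and
$$2\varepsilon_1=(\varepsilon_1+\varepsilon_8)+\nu-(\nu-\varepsilon_1+\varepsilon_8)\in\Z\B.$$
By the lemma, this vector has order $2$ in $\Z\B/\Z\mathcal C$. We conclude by the corollary of Theorem 1.
\end{proof}

\begin{remark}
The algebra $U^\Gamma$ is strongly finitely generated, as is every reductive orbifold of symplectic fermions \cite{CL}. It is purely even, because $s_{T_1\cup\{8\}}s_{T_3}s_{T_4}$ is the parity automorphism. So there is no cancellation between even and odd states. For every $k$, imposing on $JR_V$ only the relations of order at most $k$ and their derivatives gives a Hilbert series different from the Schur index.
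\end{remark}

\section{Yang--Mills theory with a gauged cyclic flavor group}

Let $\g$ be a simple Lie algebra of rank $l$, with a non-degenerate invariant form $\langle\,,\rangle$. We take coordinates in an orthonormal basis. Consider the vertex algebra freely generated by even $\g$-valued fields $X,Y$ and odd $\g$-valued fields $b,c$, with
$$Y^a(z)X^{a'}(w)\sim\frac{\delta_{aa'}}{z-w},\qquad c^a(z)b^{a'}(w)\sim\frac{\delta_{aa'}}{z-w}.$$
The BRST differential $Q$ is the zero mode of a linear combination of $\langle c,[X,Y]\rangle$ and $\langle b,[c,c]\rangle$. It satisfies $Q^2=0$ and, up to a sign, $QX=[c,X]$. It preserves the space $C$ of $\g$-invariants in the subalgebra generated by $X,Y,b,\partial c$. The vertex algebra of $\mathcal N=4$ Yang--Mills theory is
$$V(\g)=H(C,Q).$$
The elements $\langle Y,Y\rangle$, $\langle Y,b\rangle$ and $\langle Y,\partial c\rangle$ are cocycles; they are three of the generators of the small $\mathcal N=4$ superconformal algebra. We refer to \cite{Beem} for these facts.

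We put $\deg X=\deg b=0$ and $\deg Y=\deg c=1$. The differential $Q$ is homogeneous of degree $1$, so $V(\g)$ inherits a non-negative grading. Let $p_1,\dots,p_l$ be homogeneous generators of the invariant polynomials on $\g$. The $p_i(X)$ are cocycles. Applying to them the zero modes of the three cocycles above, we obtain the cocycles
$$E_i=\tfrac12\langle Y,Y\rangle_{(0)}p_i(X),\qquad\theta_i=\langle\nabla p_i(X),b\rangle,\qquad O_i=\langle\nabla p_i(X),\partial c\rangle,$$
of degrees $1$, $0$ and $2$.

\begin{theorem}
The algebra $V(\g)_0$ is generated by the $p_i(X)$ and the $\theta_i$. Moreover, $W(V(\g))$ is the free commutative differential algebra on these $l$ even and $l$ odd elements.
\end{theorem}

\begin{remark}
This is what one expects from the free field realizations of Bonetti, Meneghelli and Rastelli \cite{BMR} and of Arakawa, Kuwabara and M\"oller \cite{AKM}. We prove it directly in the BRST complex, so that we need not identify their algebras with $V(\g)$.
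\end{remark}

\begin{proof}
We identify $C_0$ with the invariant polynomial differential forms on $\g$, by $b=dX$. There is no coboundary of degree $0$, so $V(\g)_0$ is the kernel of $Q$ on $C_0$.

Let $\omega$ be in this kernel. Since $X^a_{(0)}\omega=0$, we get
$$(QX^a)_{(0)}\omega=[Q,X^a_{(0)}]\,\omega=0.$$
On $C_0$, the operators $([c,X]^a)_{(0)}$ are, up to sign, the contractions with the vector fields of the adjoint action. So $\omega$ is invariant and horizontal. Such a form is determined by its restriction to a Cartan subalgebra $\h$, because $\g=\h\oplus[\g,x]$ for regular $x\in\h$ and the conjugates of these $x$ are dense (compare \cite{Michor}). The restriction is invariant under the Weyl group. By Solomon's theorem \cite{Solomon}, the invariant polynomial forms on $\h$ are generated by the restrictions of the $p_i$ and $dp_i$. This proves the first statement.

Let $\mathcal A$ be the commutative vertex algebra generated by the components of $X$ and $b$. For $v\in\mathcal A$, let $\bar v$ be its restriction to $\h$-valued $X$ and $b$. It is a differential polynomial in coordinates $x_1,\dots,x_l$ and $b_1,\dots,b_l$. The matrix $\mathsf J=(\partial\bar p_i/\partial x_j)$ has non-zero determinant.

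The Jacobian matrix of the $\partial^k\bar p_i$ with respect to the $\partial^kx_j$ is block triangular with diagonal blocks $\mathsf J$. The same matrix expresses the $\partial^k\bar\theta_i$ linearly in the $\partial^kb_j$. Hence the $\bar p_i$ and $\bar\theta_i$ freely generate a commutative differential algebra. The second statement will therefore follow if we show that
\begin{equation}\label{exact}
\bar v=0\quad\text{for all }v\in\mathcal A\cap Q(C).
\end{equation}

Since $E_i$ and $O_i$ are cocycles of $C$, their modes preserve $Q(C)$. They are of first order in $Y$ and in $c$ respectively, so only single contractions with $\mathcal A$ occur. By Wick's theorem, their modes with $n\ge0$ act on $\mathcal A$ as the derivations given by
$$(E_i)_{(n)}X(t)=t^n\nabla p_i(X(t)),\qquad(E_i)_{(n)}b(t)=0,$$
$$(O_i)_{(n)}X(t)=0,\qquad(O_i)_{(n)}b(t)=-\frac d{dt}\big(t^n\nabla p_i(X(t))\big).$$
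These derivations descend to the restrictions, because $\nabla p_i(\h)\subset\h$. For $k\ge1$, both $(E_i)_{(k)}$ and $(O_i)_{(k+1)}$ lower the degree by $k$.

Suppose that \eqref{exact} fails, and take a homogeneous counterexample $v$ of least degree. This degree is positive. By minimality, $\bar v$ is killed by all the $(E_i)_{(k)}$ and $(O_i)_{(k+1)}$ with $k\ge1$. Let $k\ge1$ be the highest order of a derivative occurring in $\bar v$. The formulas above give, for every $i$,
$$\sum_j\mathsf J_{ij}\frac{\partial\bar v}{\partial(\partial^kx_j)}=0,\qquad\sum_j\mathsf J_{ij}\frac{\partial\bar v}{\partial(\partial^kb_j)}=0.$$
As $\det\mathsf J$ is not a zero divisor, no derivative of order $k$ occurs in $\bar v$. This contradiction proves \eqref{exact}.
\end{proof}

As an $\mathcal N=2$ theory, $\mathcal N=4$ Yang--Mills theory has a flavor group $\mathrm{SU}(2)$. Its maximal torus gives charge $1$ to $X$, charge $-1$ to $Y$, and charge $0$ to $b$ and $c$. Let $V_{N,m}$ be the subalgebra of $V(\mathfrak{sl}_N)$ spanned by the vectors whose charge is divisible by $m$. It is the vertex algebra of the interacting superconformal theory with gauge group $\mathrm{SU}(N)\times\Z/m$ and one adjoint hypermultiplet of charge $1$ under $\Z/m$.

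\begin{theorem}
Let $N\ge m\ge256$. Then the relations of $V_{N,m}$ have unbounded order. In particular, $K(V_{N,m})$ is not finitely generated as a differential ideal.
\end{theorem}

\begin{proof}
We index the invariants by their degrees, and take $p_j=\operatorname{tr}X^j$ for $2\le j\le N$. The even variable $p_j$ has charge $j$, and the odd variable $\theta_j$ has charge $j-1$. Let $\B$ be the set of admissible exponents of monomials in these variables whose charge is divisible by $m$ and whose coordinates are at most $m$. It contains the exponents of the $p_j^m$. So, by Theorem 3, its monomials generate $(V_{N,m})_0$. By the same theorem and the corollary of Theorem 1, it remains to find an unsaturated face of $\B$.

For $1\le i\le7$ put $w_i=\sum_{j\,:\,i\in T_j}4^{j-1}$, so that
$$(w_1,\dots,w_7)=(1,5,20,81,68,16,64).$$
The seven odd variables $\theta_{m-w_i+1}$ are distinct and have charges $m-w_i$. We first pass to the face of $\B$ on which only these and the four even variables $p_2,p_8,p_{32},p_{128}$ occur. We write their exponents as $(\nu_1,\dots,\nu_7;k_1,\dots,k_4)$, and we introduce the linear forms
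$$\delta_j=2k_j-\nu(T_j)\qquad(1\le j\le4).$$
On this face $\delta_j\ge-3$, since $\nu_i\le1$. The charge is congruent modulo $m$ to
$$\delta=\delta_1+4\delta_2+16\delta_3+64\delta_4.$$
Thus $\delta$ is a multiple of $m$ and $\delta\ge-255>-m$. It follows that $\delta\ge0$, and we pass to the face $\delta=0$.

There $\delta_1$ is a multiple of $4$ and is at least $-3$. So $\delta_1\ge0$, and we pass to the face $\delta_1=0$. The same argument applies to $\delta_2$ and then to $\delta_3$, after which $\delta_4=0$. We arrive at the face
$$\F=\big\{(\nu;\tfrac12\nu(T_1),\dots,\tfrac12\nu(T_4)):\nu\in\mathcal C\big\}.$$
It is the image of $\mathcal C$ under an injective linear map, which sends $2\varepsilon_1$ to $u=(2\varepsilon_1;1,0,0,0)$. By the lemma of Section 5, we have $2u\in\Z\F$ and $u\notin\Z\F$.

The only non-zero coordinates of $u$ are $2$ at $\theta_m$ and $1$ at $p_2$. The monomials
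$$\theta_m\,p_{m-1}^{m-1},\qquad p_2\,p_{m-1}^2,\qquad p_{m-1}^m$$
have charges $m(m-1)$, $2m$ and $m(m-1)$. Their exponents $\alpha_1,\alpha_2,\alpha_3$ therefore belong to $\B$, and $u=2\alpha_1+\alpha_2-2\alpha_3$. Hence $u$ has order $2$ in $\Z\B/\Z\F$, and $\F$ is unsaturated.
\end{proof}

\begin{remark}
We have not tried to optimize the bound $256$. The gauge groups in Theorems 2 and 4 are disconnected, and we do not know whether the conjecture holds for connected gauge groups. Odd variables are essential to our argument. If all the variables are even, the exponents of the invariant monomials are all the points of a lattice in a cone, and every face is saturated.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AEH} G. E. Andrews, J. van Ekeren, R. Heluani, \emph{The singular support of the Ising model}, arXiv:2005.10769.

\bibitem{Ann} D. Annamalai, H. Hur, T. Hussel, M. J. Kang, C. Lawrie, J. Song, \emph{The index from a super-point}, arXiv:2611.28204.

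\bibitem{AKM} T. Arakawa, T. Kuwabara, S. M\"oller, \emph{Hilbert schemes of points in the plane and quasi-lisse vertex algebras with $\mathcal N=4$ symmetry}, preprint (2023).

\bibitem{AL} T. Arakawa, A. R. Linshaw, \emph{Singular support of a vertex algebra and the arc space of its associated scheme}, arXiv:1804.01287.

\bibitem{AM} P. C. Argyres, M. Martone, \emph{4d $\mathcal N=2$ theories with disconnected gauge groups}, J. High Energy Phys. 03 (2017), 145.

\bibitem{Beem} C. Beem, M. Lemos, P. Liendo, W. Peelaers, L. Rastelli, B. C. van Rees, \emph{Infinite chiral symmetry in four dimensions}, Comm. Math. Phys. 336 (2015), 1359--1433.

\bibitem{BMR} F. Bonetti, C. Meneghelli, L. Rastelli, \emph{VOAs labelled by complex reflection groups and 4d SCFTs}, J. High Energy Phys. 05 (2019), 155.

\bibitem{CL} T. Creutzig, A. R. Linshaw, \emph{Orbifolds of symplectic fermion algebras}, Trans. Amer. Math. Soc. 369 (2017), 467--494.

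\bibitem{DFMM} I. Dumanski, E. Feigin, I. Makedonskyi, I. Makhlin, \emph{On reduced arc spaces of toric varieties}, preprint (2022).

\bibitem{FF} B. Feigin, E. Frenkel, \emph{Coinvariants of nilpotent subalgebras of the Virasoro algebra and partition identities}, arXiv:hep-th/9301039.

\bibitem{FS} B. Feigin, A. Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem{Li} Haisheng Li, \emph{Abelianizing vertex algebras}, Comm. Math. Phys. 259 (2005), 391--411.

\bibitem{HaoLi} Hao Li, \emph{Some remarks on associated varieties of vertex operator superalgebras}, Eur. J. Math. 7 (2021), 1689--1728.

\bibitem{LS} L. Lov\'asz, \'A. Seress, \emph{The cocycle lattice of binary matroids}, European J. Combin. 14 (1993), 241--250.

\bibitem{Michor} P. W. Michor, \emph{Basic differential forms for actions of Lie groups}, Proc. Amer. Math. Soc. 124 (1996), 1633--1642.

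\bibitem{Ritt} J. F. Ritt, \emph{Differential Algebra}, Amer. Math. Soc. Colloq. Publ. 33, 1950.

\bibitem{Solomon} L. Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. 22 (1963), 57--64.

\end{thebibliography}

\end{document}
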